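\documentclass[reqno,a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{setup}[theorem]{Setup}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\V}{\mathcal V}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\Ex}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Iterated Weak Transport and the Exact Price Range\\ of European and Bermudan Swaptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the exact range of arbitrage-free prices of European and Bermudan swaptions when the market quotes discount bonds and caplets of all strikes, and no model is assumed. The number of periods, the exercise schedule and the smiles are arbitrary, and discounting is stochastic. Both ends of the range are values of one-dimensional dynamic programs, and both are attained by models that we construct. The corresponding hedges are static: a strip of caplets or floorlets for the seller, and a strip of collars with a threshold exercise rule for the buyer. A single model maximizes all swaption prices at once. We also give necessary and sufficient conditions for caplet smiles of nested tenors to admit a common model.

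The price bounds follow from a formula for the extreme values of an optimal stopping problem with prescribed marginals, which we prove in a separate section. The minimizing process is obtained by iterating, forward in time, a weak monotone rearrangement with an obstacle.

\medskip
\noindent\emph{keywords:} fixed-income markets, Bermudan swaptions, robust pricing and hedging, weak transport, optimal stopping
\end{abstract}

\section{Introduction}

Model-independent finance asks what the prices of liquid options imply about the price of another derivative. Since the work of Hobson \cite{Ho98}, this question has been answered for many equity derivatives by means of Skorokhod embedding and martingale transport \cite{BHP13,GHT14}. These methods take discounting to be deterministic. In a fixed-income market the discount factors are themselves the underlyings, and options with different expiries reveal distributions under different forward measures.

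Acciaio, Beiglb\"ock and Pammer \cite{ABP21} treated such a market with two accrual periods. They connected it to the weak transport problem of Gozlan et al.\ \cite{GRST17}, proved a superreplication theorem, and found the extremal prices of a 12-month caplet given the two 6-month smiles. Their work leaves open the corresponding question for the main contracts of the interest rate market, which run over many periods, pay coupons, and often allow early exercise: \emph{which prices of a European or Bermudan swaption are compatible with the caplet smiles?} We answer this question here.

For a stock with deterministic rates, sharp bounds under early exercise are studied in \cite{HN17,HoNo19}. Recently Karbach \cite{Ka26} found the upper bound for Bermudan puts with any number of dates. Misirpashayev \cite{Mi26}, extending a two-date result of Piterbarg, expressed the lower bound for convex payoffs as a supremum over chains of convex functions. His subhedges have a telescoping form similar to ours. These papers concern one martingale with given marginals and rely on shadow measures. In our market the successive underlyings do not form a martingale, and each of them discounts all later payments.

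For interest rates, Johnson and Nonas \cite{JN09} give necessary no-arbitrage inequalities between swaptions. McCloud \cite{Mc17} derives moment bounds linking swaptions and caplets when the swap weights are frozen, and Roos \cite{Ro17} bounds amortizing Bermudans by standard ones. Our upper bound has several precursors. For European contracts it is a model-free form of Jamshidian's decomposition \cite{Ja89}, close to the comonotone bounds for baskets \cite{HLW05,CDDV08}. For zero coupon bonds it is an iterate of Tehranchi's operation on call price curves \cite{Te20}. Without discounting, a bound of the same shape for maxima of sums is due to Meilijson and N\'adas \cite{MN79}. To our knowledge, the sharp lower bound beyond two periods and both sharp bounds for Bermudan swaptions are new. The Bermudan lower bound is the main contribution of this paper.

\subsection{Robust pricing setting}

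Let $p(t,T)$ be the time-$t$ price of the zero coupon bond with maturity $T$. We write $\mu(h)=\int h\,d\mu$.

\begin{setup}\label{setup}
Fix dates $0<T_1<\dots<T_{n+1}$, and put $d_i=p(0,T_i)$ and $P_i=p(T_i,T_{i+1})$. The bonds with these maturities are traded. For each $i\le n$, caplets on the period $[T_i,T_{i+1}]$ are traded at time zero for all strikes.
\end{setup}

Such a caplet is a multiple of a put on $P_i$ with expiry $T_i$. By \cite{BL78}, the quotes therefore amount to finite measures $\mu_i$ on $(0,\infty)$, where $\mu_i(h)$ is the price of $h(P_i)$ paid at $T_i$. Consistency with the bond prices means that
\[
\mu_i(1)=d_i,\qquad \int x\,\mu_i(dx)=d_{i+1}.
\]
We assume nothing else about the $\mu_i$. In particular, they may have atoms and may charge negative rates.

A \emph{model} is a filtered probability space $(\Omega,(\F_i)_{i=1}^n,\Q)$ with a positive adapted process $(P_i)_{i=1}^n$. Its discount factors and bond prices are
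\begin{equation}\label{eq:D}
D_1=d_1,\qquad D_{i+1}=D_iP_i,\qquad p(T_i,T_j)=\E[D_j\mid\F_i]/D_i .
\end{equation}
The model is \emph{calibrated} if $\E[D_ih(P_i)]=\mu_i(h)$ for all $i$ and all Borel $h\ge0$. We then write $\Q\in\mathcal Q(\mu)$. The filtration is arbitrary.

A \emph{contract} is a Bermudan option on a coupon bond. It is specified by payments $c_i\ge0$ due at $T_{i+1}$ for $i=1,\dots,n$, a set $\Ex\subseteq\{1,\dots,n\}$ of exercise dates, strikes $K_i\ge0$, and a sign $\eps\in\{1,-1\}$, which is $1$ for a put and $-1$ for a call. Exercise at $T_t$, $t\in\Ex$, yields the discounted cash flow
\[
H_t=\eps\Big(K_tD_t-\sum_{j=t}^nc_jD_{j+1}\Big).
\]
We put $H_{n+1}=0$ for an option that is never exercised. The price of the contract in a model is
\[
\V(\Q)=\sup_\tau\E[H_\tau],
\]
where $\tau$ runs over the stopping times with values in $\Ex\cup\{n+1\}$.

\begin{example}
Let $\delta_i=T_{i+1}-T_i$ and $R\ge0$. Take $K_i=1$, $c_i=\delta_iR$ for $i<n$, and $c_n=1+\delta_nR$. The contract is then the payer ($\eps=1$) or receiver ($\eps=-1$) swaption with fixed rate $R$. It is European if $\Ex$ is a singleton and Bermudan otherwise. A swaption with notionals $N_1\ge\dots\ge N_{n+1}=0$ corresponds to $K_i=N_i$ and $c_i=(1+\delta_iR)N_i-N_{i+1}$. Callable and puttable bonds, and caplets on longer periods, are covered as well.
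\end{example}

\subsection{Robust pricing and hedging theorem}

Let $\K$ be the set of $k\in[0,\infty)^{n+1}$ with $k_{n+1}=0$. To each $k\in\K$ we attach a forward contract and an option on each $P_i$, with payoffs
\[
a_i^k(x)=\eps\big(k_i-(c_i+k_{i+1})x\big),\qquad
b_i^k(x)=\mathbf 1_{\Ex}(i)\,\Big(\eps\big(K_i-(c_i+k_{i+1})x\big)\Big)^+ .
\]
We also attach to $k$ the exercise rule
\[
\tau_k=\min\big\{i\in\Ex:\ \eps\big(K_i-(c_i+k_{i+1})P_i\big)\ge0\big\},\qquad\min\emptyset:=n+1 .
\]
Define
\begin{equation}\label{eq:bounds}
\underline\V=\sup_{k\in\K}\ \sum_{i=1}^n\mu_i\big(a_i^k\wedge b_i^k\big),\qquad
\overline\V=\inf_{k\in\K}\ \sum_{i=1}^n\mu_i\big(a_i^k\vee b_i^k\big).
\end{equation}
The $i$-th summands depend on $k$ only through $(k_i,k_{i+1})$. Both quantities are thus computed from the quotes by dynamic programming in one real variable.

The \emph{quantile function} of a measure $\nu$ on $\R$ with mass $d$ is the left-continuous nondecreasing map on $(0,d)$ that sends Lebesgue measure to $\nu$. Let $q_i$ be the quantile function of $\mu_i$. In the \emph{comonotone model}, $U_1$ is uniform on $(0,d_1)$, $\F_i=\sigma(U_1)$ for all $i$, and
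\begin{equation}\label{eq:como}
P_i=q_i(U_i),\qquad U_{i+1}=\int_0^{U_i}q_i(u)\,du .
\end{equation}

\begin{theorem}\label{thm:main}
In Setup~\ref{setup}, the following holds for every contract.
\begin{enumerate}[label=(\roman*)]
\item The set of prices in calibrated models is
\[
\{\V(\Q):\Q\in\mathcal Q(\mu)\}=[\underline\V,\overline\V].
\]
\item The upper bound is attained in the comonotone model, which does not depend on the contract. The lower bound is attained in a model driven by a real-valued Markov chain, constructed in Section~\ref{ss:min}.
\item For every $k\in\K$, every path $(P_1,\dots,P_n)\in(0,\infty)^n$ and every $t\in\Ex\cup\{n+1\}$,
\begin{equation}\label{eq:hedges}
\sum_{i=1}^nD_i\,(a_i^k\wedge b_i^k)(P_i)\le H_{\tau_k},\qquad
H_t\le\sum_{i=1}^nD_i\,(a_i^k\vee b_i^k)(P_i).
\end{equation}
If the $\mu_i$ have bounded support, the supremum and the infimum in \eqref{eq:bounds} are attained.
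\end{enumerate}
\end{theorem}

Hence a price outside $[\underline\V,\overline\V]$ can be arbitraged with a static portfolio that uses at most two strikes per period. A price inside this interval is the price in some calibrated model. Dynamic trading in bonds and more elaborate exercise rules cannot narrow the interval.

\subsection{Consistency of smiles across tenors}

Theorem~\ref{thm:main} concerns one additional contract. If caplets of a longer tenor are quoted for all strikes, one wants to know whether their whole smile fits the shorter ones. We settle this for nested periods, such as those of 3-, 6- and 12-month caplets on a common calendar.

Let $\A$ be a set of pairs $(i,j)$, $1\le i<j\le n+1$, that contains every $(i,i+1)$. We call $\A$ \emph{nested} if it contains no pairs $(i,j)$, $(i',j')$ with $i<i'<j<j'$. For $(i,j)\in\A$, let $\mu_{ij}$ be a measure on $(0,\infty)$ with mass $d_i$ and first moment $d_j$, and let $q_{ij}$ be its quantile function. If $j>i+1$, the maximal members of $\A$ strictly contained in $[i,j]$ form a partition $i=t_0<t_1<\dots<t_r=j$ with $r\ge2$.

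\begin{theorem}\label{thm:nested}
Let $\A$ be nested. There is a model with
\[
\E\big[D_i\,h(p(T_i,T_j))\big]=\mu_{ij}(h)\qquad\text{for all }(i,j)\in\A\text{ and all Borel }h\ge0
\]
if and only if, for every $(i,j)\in\A$ with $j>i+1$ and every $K\ge0$,
\begin{equation}\label{eq:nested}
\int_0^{d_i}\big(q_{ij}(u)-Kq_{it_1}(u)\big)^+du\ \le
\inf_{\substack{k_1=K,\ k_r=1\\ k_2,\dots,k_{r-1}\ge0}}\ \sum_{a=1}^{r-1}\int(k_{a+1}x-k_a)^+\,\mu_{t_at_{a+1}}(dx).
\end{equation}
\end{theorem}

In the market of \cite{ABP21}, a 12-month smile $\mu_{13}$ is therefore attainable exactly when
\[
\int_0^{d_1}(q_{13}-Kq_{12})^+\,du\le\int(x-K)^+\,\mu_{23}(dx)\qquad\text{for all }K\ge0.
\]
For lognormal bond prices with total volatilities $\sigma_{ij}$, this reads $|\sigma_{13}-\sigma_{12}|\le\sigma_{23}$.

\subsection{Organisation of the paper}

Section~\ref{s:fin} explains the financial meaning of the hedges and works out special cases. Section~\ref{s:stop} solves the underlying optimal stopping problem and then deduces Theorems~\ref{thm:main} and~\ref{thm:nested}.

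\section{Robust pricing problem}\label{s:fin}

\subsection{On discounting}

The num\'eraire in \eqref{eq:D} is the account that buys $T_1$-bonds at time zero and reinvests in the shortest bond at each $T_i$. Thus $\Q$ is the spot measure of \cite{Ja97}, and no deterministic bank account is involved. The $T_j$-forward measure has density $D_j/d_j$ with respect to $\Q$. Conversely, a model given under a forward measure, as in \cite{ABP21}, is brought to the form \eqref{eq:D} by a change of num\'eraire.

One unit of cash received at $T_i$ and reinvested in this way grows to $D_i/D_{n+1}$ at $T_{n+1}$. After division by $D_{n+1}$, the inequalities \eqref{eq:hedges} therefore compare terminal amounts of cash, path by path. The holder's cash flows are those of the physically settled contract. If the contract is instead settled at market value, the hedger also trades the underlying bonds once, at exercise.

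\subsection{Robust pricing of swaptions: primal and dual optimizers}

We describe the hedges for payer swaptions. For receivers, exchange caplets and floorlets.

\begin{itemize}
\item \emph{Upper bound.} The payoff $a_i^k\vee b_i^k$ is a multiple of a single caplet, so the seller holds a strip of caplets. In the extremal model \eqref{eq:como}, all future rates are monotone functions of one factor that is revealed at $T_1$.
\item \emph{Lower bound.} If $i\in\Ex$ and $k_i\ge K_i$, then $a_i^k\wedge b_i^k=b_i^k-(a_i^k)^-$ is a collar, long a caplet and short a floorlet. If $i\in\Ex$ and $k_i<K_i$, it is a forward contract. If $i\notin\Ex$, it is a short floorlet. The buyer sells this strip and exercises when the spot rate first reaches a deterministic threshold. She never needs to observe the swap rate.
\end{itemize}

\begin{example}[European contracts]\label{ex:euro}
Let $\Ex=\{1\}$, so that $b_i^k=0$ for $i\ge2$. The variable $k_1$ appears only in $a_1^k$. We have $a_1^k\vee b_1^k\ge b_1^k$, with equality for $k_1=K_1$. Also, $a_1^k\wedge b_1^k$ increases to $b_1^k$ as $\eps k_1$ increases to its supremum. Hence
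\begin{equation}\label{eq:euro}
\underline\V=\sup_{\substack{k\in\K\\k_1=K_1}}\Big\{\mu_1\big((a_1^k)^+\big)-\sum_{i=2}^n\mu_i\big((a_i^k)^-\big)\Big\},\qquad
\overline\V=\inf_{\substack{k\in\K\\k_1=K_1}}\ \sum_{i=1}^n\mu_i\big((a_i^k)^+\big).
\end{equation}
For $n=2$ and $(c_1,c_2)=(0,1)$, these are the bounds of \cite{ABP21}.
\end{example}

\begin{example}[The caplets force a Bermudan premium]
Let $n=2$, $d_1=1$ and $0<s<1/2$. Let $\mu_1$ be uniform on $\{1-2s,1+2s\}$ and $\mu_2$ uniform on $\{1-s,1+s\}$. Consider the payer swaption with $R=0$ and $\Ex=\{1,2\}$. Optimizing over $k_1$ as above gives
\[
\underline\V=\sup_{k_2\ge0}\Big\{\int(1-k_2x)^+\mu_1(dx)+\int\big((k_2-x)\wedge(1-x)^+\big)\,\mu_2(dx)\Big\}.
\]
The supremum is attained at $k_2=1+s$, and the infimum defining $\overline\V$ at $k_1=k_2=1$. The price range is $[s+s^2,\,3s/2]$. The European swaption expiring at $T_1$ has lower bound $s/2+s^2$, and the one expiring at $T_2$ costs $s/2$ in every calibrated model. For small $s$, the sharp Bermudan lower bound is thus almost twice the best European one.
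\end{example}

\begin{remark}
Both extremal models can be realized in a Brownian filtration, by generating the $i$-th step of the driving chain from the Brownian increment between $T_{i-1}$ and $T_i$, where $T_0=0$. The proofs below apply unchanged, and the discounted bond prices become continuous martingales. Requiring continuous dynamics therefore does not improve the bounds. We do not treat negative fixed rates, nor markets in which swaption smiles are quoted alongside the caplets.
\end{remark}

\section{Optimal stopping with prescribed marginals}\label{s:stop}

Sections~\ref{ss:notation}--\ref{ss:max} can be read on their own. We use the following form of Strassen's theorem; see \cite{St65} and \cite[Theorems 3.A.4 and 4.A.5]{SS07}. For a measure $\rho$ on $\R$ with finite mass and finite first moment, let
\[
\pi_\rho(j)=\int(j-y)^+\rho(dy).
\]
If $\rho$ and $\eta$ have the same mass and $\pi_\rho\le\pi_\eta$ on $\R$, there is a Markov kernel $N$ with $\rho N=\eta$ and $\int y'\,N(y,dy')\le y$ for $\rho$-a.e.\ $y$. If the first moments agree as well, this inequality is an equality.

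We apply this when $\eta$ is the image of Lebesgue measure on $(0,d)$ under a function $v$. Composing $N$ with the disintegration of Lebesgue measure along $v$ gives a kernel $M$ from $\R$ to $(0,d)$ such that
\begin{equation}\label{eq:strassen}
\rho M=\text{Lebesgue measure},\qquad \int v(u)\,M(y,du)\le y\quad\text{for $\rho$-a.e.\ }y,
\end{equation}
again with equality if the first moments agree.

\subsection{Notation and setting}\label{ss:notation}

Let $\X\subseteq\R$ be an interval. For $i=1,\dots,n$ we are given a measure $\mu_i$ on $\X$ of mass $d_i\in(0,\infty)$ and three Borel functions on $\X$: a discount factor $\gamma_i>0$, a running reward $z_i$, and a stopping reward $\ell_i$ with values in $[-\infty,\infty)$. We assume that $\gamma_i,z_i,\ell_i^+\in L^1(\mu_i)$ and that $\mu_i(\gamma_i)=d_{i+1}$, which for $i=n$ defines $d_{n+1}$. Put
\[
g_i(x,k)=z_i(x)+\gamma_i(x)k,\qquad f_i(x,k)=\ell_i(x)\vee g_i(x,k).
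\]
Our standing assumption is the following.
\begin{itemize}
\item[(M)] For $J=[0,\infty)$ or for $J=(-\infty,0]$, and for all $i\le n$ and $k\in J$, the functions $\ell_i$ and $g_i(\cdot,k)$ are nondecreasing, and $f_i(\cdot,k)$ takes values in $J$.
\end{itemize}

A calibrated model is now a filtered probability space with an adapted $\X$-valued process $(X_i)_{i=1}^n$ such that $X_i$ has law $\mu_i$ under the measure $D_i\Q$ for each $i$. Here $D_1=d_1$ and $D_{i+1}=D_i\gamma_i(X_i)$. Independent variables $X_i\sim\mu_i/d_i$ give an example. With $\F_{n+1}=\F_n$ and the convention that the stopping reward at $n+1$ is $0$, set
\[
G_t=\sum_{j<t}D_jz_j(X_j)+D_t\ell_t(X_t),\qquad S(\Q)=\sup_\tau\E[G_\tau],
\]
where $\tau$ runs over the stopping times with values in $\{1,\dots,n+1\}$. The value $S(\Q)$ is finite.

Let $\K_J$ be the set of $k\in J^{n+1}$ with $k_{n+1}=0$. Think of $k$ as a deterministic guess for the value process, and let
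\[
r_i^k(x)=f_i(x,k_{i+1})-k_i
\]
be its error in the Bellman equation. Define
\begin{equation}\label{eq:S}
\underline S=\sup_{k\in\K_J}\Big\{d_1k_1-\sum_{i=1}^n\mu_i\big((r_i^k)^-\big)\Big\},\qquad
\overline S=\inf_{k\in\K_J}\Big\{d_1k_1+\sum_{i=1}^n\mu_i\big((r_i^k)^+\big)\Big\}.
\end{equation}
We call a model \emph{comonotone} if all $X_i$ are nondecreasing functions of one $\F_1$-measurable random variable that is uniform on a bounded open interval.

\begin{theorem}\label{thm:stop}
Assume \textup{(M)}.
\begin{enumerate}[label=(\alph*)]
\item The minimum of $S(\Q)$ over all calibrated models is attained and equals $\underline S$.
\item If each $\ell_i$ is constant, the maximum equals $\overline S$. It is attained by every comonotone calibrated model, and such a model exists.
\item If $f_i(\cdot,k)\in L^\infty(\mu_i)$ for all $i$ and $k\in J$, the supremum and the infimum in \eqref{eq:S} are attained.
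\end{enumerate}
\end{theorem}

We start with the easy inequalities.

\begin{lemma}\label{lem:path}
Let $k\in\K_J$. Let $\tau$ be the first $i\le n$ with $\ell_i(X_i)\ge g_i(X_i,k_{i+1})$, and $\tau=n+1$ if there is none. Then, on every path and for every $t$,
\[
d_1k_1-\sum_{i=1}^nD_i\,r_i^k(X_i)^-\le G_\tau,\qquad G_t\le d_1k_1+\sum_{i=1}^nD_i\,r_i^k(X_i)^+ .
\]
Consequently $\underline S\le S(\Q)\le\overline S$ in every calibrated model, and $\underline S$ is finite.
\end{lemma}

\begin{proof}
Since $D_j\gamma_j(X_j)=D_{j+1}$, telescoping gives
\[
G_t=d_1k_1+\sum_{j<t}D_j\big(g_j(X_j,k_{j+1})-k_j\big)+D_t\big(\ell_t(X_t)-k_t\big),
\]
where the last term vanishes for $t=n+1$. Hence $G_t\le d_1k_1+\sum_{j\le t\wedge n}D_jr_j^k(X_j)$, with equality for $t=\tau$. This implies both pathwise inequalities. The last assertion follows by taking expectations.
\end{proof}

\subsection{The minimal value}\label{ss:min}

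It is not clear how to minimize $S(\Q)$ by backward induction. One would like the value at time $i+1$ to be small, but also dispersed, so that its low outcomes can be matched with the states in which one continues at time $i$. These aims can conflict.

We therefore work forward in time. Consider an agent who starts with capital $\underline S$ and must cover the reward whenever the process is stopped. At each step she may enter a fair gamble and couple its outcome with $X_i$. The next lemma provides one gamble that controls the expected shortfall of her remaining capital below \emph{every} level $k\in J$ simultaneously.

For $\gamma_i\equiv1$ and $\ell_i\equiv-\infty$, this is the kind of simultaneous optimality enjoyed by the weak monotone rearrangement \cite{ACJ19,BBP20}. The lemma adds discounting and an obstacle. Its construction through level sets follows a pattern known from isotonic regression \cite{BBBB72} and from the representation theorem of Bank and El Karoui \cite{BE04}.

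For a function $\pi$ on $J$, define
\begin{equation}\label{eq:T}
(\mathsf T_i\pi)(k)=\sup_{j\in J}\Big\{\pi(j)-\mu_i\big((j-f_i(\cdot,k))^+\big)\Big\},\qquad k\in J .
\end{equation}
Let $q_i$ be the quantile function of $\mu_i$ on $I_i=(0,d_i)$.

\begin{lemma}\label{lem:step}
Fix $i$ and regard $\gamma_i,z_i,\ell_i$, composed with $q_i$, as functions $\gamma,z,\ell$ on $I_i$. Let $\rho$ be a measure on $\R$ of mass $d_i$ with finite first moment, and suppose that $\inf_J\mathsf T_i\pi_\rho\le0$. Then there is an integrable function $v\ge\ell$ on $I_i$ such that, with $w=(v-z)/\gamma$,
\begin{align}
\pi_\rho(j)&\le\int_{I_i}(j-v)^+\,du&&\text{for all }j\in\R,\label{eq:step1}\\
\int_{I_i}(k-w)^+\,\gamma\,du&\le(\mathsf T_i\pi_\rho)(k)&&\text{for all }k\in J.\label{eq:step2}
\end{align}
\end{lemma}

\begin{proof}
Write $d=d_i$, $I=I_i$ and $f_k(u)=f_i(q_i(u),k)$, and put $f_{-\infty}=\ell$. For $k\in J$, the function $f_k$ is integrable and nondecreasing. Moreover,
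\begin{equation}\label{eq:lip}
0\le f_{k'}-f_k\le(k'-k)\gamma\qquad\text{for }k\le k'\text{ in }J .
\end{equation}
Let $y$ be the quantile function of $\rho$. For $b\in[0,d]$ and $k\in J$, set
\[
\Gamma(b,k)=\int_0^b(f_k-y)\,du,\qquad\Phi(k)=\max_{b\in[0,d]}\Gamma(b,k).
\]

\emph{Step 1: comparison with $\mathsf T_i\pi_\rho$.} For $b\in I$, take $j=f_k(b)$, which lies in $J$. Since $f_k$ is nondecreasing,
\[
\Gamma(b,k)=\int_0^b(j-y)\,du-\int_I(j-f_k)^+du\le\pi_\rho(j)-\mu_i\big((j-f_i(\cdot,k))^+\big).
\]
By continuity in $b$, we obtain $\Phi\le\mathsf T_i\pi_\rho$. The function $\Phi$ is nonnegative, nondecreasing and Lipschitz. The hypothesis therefore gives
\begin{equation}\label{eq:zero}
\Phi(k)\downarrow0\quad\text{as }k\downarrow\inf J .
\end{equation}

\emph{Step 2: definition of $v$.} Let $\beta(k)$ be the largest maximizer of $\Gamma(\cdot,k)$. For $k<k'$, the difference $\Gamma(b,k')-\Gamma(b,k)$ is nondecreasing in $b$. It follows that $\beta$ is nondecreasing. If $J=[0,\infty)$, then
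\[
0\ge\int_{\beta(k)}^d(f_k-y)\,du\ge k\int_{\beta(k)}^d\gamma\,du-\int_I|z-y|\,du,
\]
so that $\beta(k)\to d$ as $k\to\infty$.

For $u\in I$, define
\[
\kappa(u)=\inf\{k\in J:\beta(k)\ge u\},\qquad v(u)=f_{\kappa(u)}(u),
\]
with $\kappa(u)=\sup J$ if the set is empty. By the preceding observation, the set can be empty only if $J=(-\infty,0]$. Thus $\kappa$ takes values in $J\cup\{\inf J\}$. Both $\kappa$ and $v$ are nondecreasing, and $\ell\le v<\infty$. For $k\in J$ we have $\kappa\le k$ on $(0,\beta(k))$ and $\kappa\ge k$ on $(\beta(k),d)$. Hence
\begin{equation}\label{eq:level}
v\le f_k\ \text{ on }(0,\beta(k)),\qquad v\ge f_k\ \text{ on }(\beta(k),d).
\end{equation}

\emph{Step 3: an identity for $\Phi$.} For $k<k'$ in $J$, consider
\[
A(k,k')=\Phi(k')-\Phi(k),\qquad B(k,k')=\int_I\big(f_{k'}\vee v-f_k\vee v\big)\,du .
\]
Both numbers lie between $\int_0^{\beta(k)}(f_{k'}-f_k)\,du$ and $\int_0^{\beta(k')}(f_{k'}-f_k)\,du$. For $A$, this follows from $\Phi(k')\ge\Gamma(\beta(k),k')$ and $\Phi(k)\ge\Gamma(\beta(k'),k)$. For $B$, it follows from \eqref{eq:level}, because the integrand lies in $[0,f_{k'}-f_k]$, equals $f_{k'}-f_k$ below $\beta(k)$, and vanishes above $\beta(k')$. By \eqref{eq:lip},
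\[
|A(k,k')-B(k,k')|\le(k'-k)\int_{\beta(k)}^{\beta(k')}\gamma\,du .
\]
Both $A$ and $B$ are additive over adjacent intervals. Summing over a partition of $[k,k']$ with mesh $h$ gives $|A-B|\le h\,d_{i+1}$. Hence $A=B$.

Now let $k\downarrow\inf J$. Then $f_k\vee v\downarrow v$, so \eqref{eq:zero} and monotone convergence yield
\begin{equation}\label{eq:Phi}
\Phi(k')=\int_I(f_{k'}-v)^+\,du\qquad\text{for all }k'\in J .
\end{equation}
(For $k'=\inf J=0$, both sides vanish.) In particular $v^-$ is integrable. Being monotone, $v$ is then finite on $I$.

\emph{Step 4: conclusion.} We claim that
\begin{equation}\label{eq:budget}
\int_0^bv\,du\le\int_0^by\,du\qquad\text{for all }b\in I .
\end{equation}
Suppose first that $k=\kappa(b)$ is finite. Since $\kappa$ is nondecreasing, $v\le f_k$ on $(0,b)$ and $v\ge f_k$ on $(b,d)$. By \eqref{eq:Phi},
\[
\int_0^b(f_k-v)\,du=\Phi(k)\ge\int_0^b(f_k-y)\,du,
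\]
which is \eqref{eq:budget}. If $\kappa(b)=-\infty$, then $v\le f_k$ on $(0,b)$ for every $k\in J$. Hence $\int_0^b(v-y)\,du\le\Phi(k)$ for all $k\in J$, and \eqref{eq:budget} follows from \eqref{eq:zero}.

Letting $b\uparrow d$ shows that $v$ is integrable and that \eqref{eq:budget} holds for $b=d$. Given $j\in\R$, choose $b\in[0,d]$ with $\pi_\rho(j)=\int_0^b(j-y)\,du$. By \eqref{eq:budget}, this is at most $\int_0^b(j-v)\,du$, which proves \eqref{eq:step1}. Finally, since $v\ge\ell$,
\[
(k-w)^+\gamma=(z+\gamma k-v)^+=(f_k-v)^+ .
\]
So \eqref{eq:step2} follows from \eqref{eq:Phi} and Step 1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stop}(a)]
By Lemma~\ref{lem:path}, it suffices to construct a calibrated model with $S(\Q)\le\underline S$. Define functions on $J$ by
\[
\Psi_1(j)=(d_1j-\underline S)^+,\qquad\Psi_{i+1}=\mathsf T_i\Psi_i .
\]
Unwinding the recursion and using the definition of $\underline S$, we get
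\begin{equation}\label{eq:end}
\Psi_{n+1}(0)=\sup_{k\in\K_J}\Big\{(d_1k_1-\underline S)^+-\sum_{i=1}^n\mu_i\big((r_i^k)^-\big)\Big\}\le0 .
\end{equation}
The integral in \eqref{eq:T} tends to $0$ as $j\downarrow\inf J$, because $f_i(\cdot,k)$ is integrable and $J$-valued. Therefore $\inf_J\Psi_i\le\inf_J\Psi_{i+1}$. Together with \eqref{eq:end}, this gives
\begin{equation}\label{eq:infs}
\inf_J\Psi_i\le0\qquad\text{for all }i\le n+1 .
\end{equation}

We next construct measures $\rho_i$ of mass $d_i$ and finite first moment such that $\pi_{\rho_i}\le\Psi_i$ on $J$. Let $\rho_1$ be the mass $d_1$ placed at the point $\underline S/d_1$. Given $\rho_i$ with $i\le n$, we have $\mathsf T_i\pi_{\rho_i}\le\Psi_{i+1}$. By \eqref{eq:infs}, Lemma~\ref{lem:step} applies and provides functions $v_i,w_i$ on $I_i$. Let $\rho_{i+1}$ be the image of $\gamma_i(q_i(u))\,du$ under $w_i$. It has mass $d_{i+1}$, and its first moment is finite because $v_i-z_i\circ q_i$ is integrable. By \eqref{eq:step2}, $\pi_{\rho_{i+1}}\le\Psi_{i+1}$ on $J$. At the last step, \eqref{eq:end} gives $\pi_{\rho_{n+1}}(0)=0$, that is, $w_n\ge0$ a.e.

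By \eqref{eq:step1}, there are kernels $M_i$ satisfying \eqref{eq:strassen} for $\rho_i$ and $v_i$. Put $W_0=\underline S/d_1$. Define a Markov chain $(U_i)_{i=1}^n$, with natural filtration $(\F_i)$ and trivial $\F_0$, by drawing $U_i$ from $M_i(W_{i-1},\cdot)$ given $\F_{i-1}$, and setting
\[
X_i=q_i(U_i),\qquad V_i=v_i(U_i),\qquad W_i=w_i(U_i).
\]

Suppose that $W_{i-1}$ has law $\rho_i$ under $D_i\Q$, as is the case for $i=1$. Since $D_i$ is $\F_{i-1}$-measurable, the law of $U_i$ under $D_i\Q$ is $\rho_iM_i$, which is Lebesgue measure. Hence $X_i$ has law $\mu_i$ under $D_i\Q$, and $W_i$ has law $\rho_{i+1}$ under $D_{i+1}\Q$. By induction the model is calibrated, and the variables $D_iV_i$ and $D_{i+1}W_i$ are integrable.

As $D_i>0$, the almost everywhere statements above hold $\Q$-almost surely. With $V_{n+1}=0$ we obtain, for $1\le i\le n$,
\[
V_i\ge\ell_i(X_i),\qquad D_iV_i=D_iz_i(X_i)+D_{i+1}W_i\ge D_iz_i(X_i)+\E[D_{i+1}V_{i+1}\mid\F_i].
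\]
Thus $\sum_{j<t}D_jz_j(X_j)+D_tV_t$ is a supermartingale that dominates $G_t$. By optional sampling,
\[
S(\Q)\le d_1\E[V_1]\le d_1W_0=\underline S.\qedhere
\]
\end{proof}

\begin{example}
Let the $\mu_i$ be probability measures on $\R$ with finite first moments, and take $\gamma_i=1$, $z_i=0$, $\ell_i(x)=x^+$ and $J=[0,\infty)$. Replacing $k_i$ by $k_i\vee k_{i+1}$, successively for $i=n,\dots,1$, does not decrease the first objective in \eqref{eq:S}. The least value of $\sup_\tau\E[X_\tau^+]$ over all adapted processes with marginals $\mu_i$ is therefore
\[
\sup_{k_1\ge\dots\ge k_n\ge k_{n+1}=0}\ \sum_{i=1}^n\int_{k_{i+1}}^{k_i}\mu_i\big((s,\infty)\big)\,ds .
\]
\end{example}

\subsection{The maximal value and dual attainment}\label{ss:max}

\begin{proof}[Proof of Theorem~\ref{thm:stop}(b)]
Let $U_1$ be uniform on $I_1$ and known at time $1$, and put
\[
X_i=q_i(U_i),\qquad U_{i+1}=\int_0^{U_i}\gamma_i(q_i(u))\,du .
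\]
The map $U_i\mapsto U_{i+1}$ is an increasing homeomorphism from $I_i$ onto $I_{i+1}$ that sends $\gamma_i(q_i(u))\,du$ to Lebesgue measure. By induction, the law of $U_i$ under $D_i\Q$ is Lebesgue measure. So this comonotone model is calibrated.

Now take any comonotone calibrated model, say $X_i=x_i(U)$ with $U$ uniform on an open interval $I$. Put $V_{n+1}=0$ and $V_i=f_i(X_i,V_{i+1})$. By (M), each $V_i$ is a nondecreasing $J$-valued function of $U$. Moreover $D_iV_i$ is integrable and $d_1V_1=\max_tG_t$. Since the whole path is known at time $1$, we have $S(\Q)=d_1\E[V_1]$.

Let $C_i(k)=\E[D_i(V_i-k)^+]$. We claim that, for $i<n$ and $k\in\R$,
\begin{equation}\label{eq:rec}
C_i(k)=\inf_{k'\in J}\Big\{\mu_i\big((f_i(\cdot,k')-k)^+\big)+C_{i+1}(k')\Big\}.
\end{equation}
If $k<\ell_i$, both sides exceed their values at $k=\ell_i$ by $d_i(\ell_i-k)$. We may thus assume that $k\ge\ell_i$, and then $f_i$ can be replaced by $g_i$ on both sides.

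Write $V_{i+1}=y(U)$ and $h(u,k')=g_i(x_i(u),k')-k$. On $I\times J$, the function $h$ is nondecreasing in each variable and continuous in $k'$. The identity
\begin{equation}\label{eq:split}
h(u,y(u))=h(u,k')+\gamma_i(x_i(u))\big(y(u)-k'\big)
\end{equation}
gives ``$\le$'' in \eqref{eq:rec}. For the reverse inequality, consider the upper subinterval $A=\{u:h(u,y(u))>0\}$ of $I$. Comparison with $u\vee u'$, respectively $u\wedge u'$, shows that
\begin{equation}\label{eq:signs}
h(u,y(u'))\le0\ \text{ for }u,u'\notin A,\qquad h(u,y(u'))>0\ \text{ for }u,u'\in A .
\end{equation}

Suppose that $A\ne\emptyset$ and $A\ne I$. Put $y_-=\sup_{I\setminus A}y$ and $y_+=\inf_Ay$, so that $[y_-,y_+]\subseteq J$. The two sets
\[
\{k'\in[y_-,y_+]:h(\cdot,k')\le0\text{ on }I\setminus A\},\qquad
\{k'\in[y_-,y_+]:h(\cdot,k')\ge0\text{ on }A\}
\]
are closed. They cover $[y_-,y_+]$, because $h$ is monotone in $u$. By \eqref{eq:signs}, the first contains $y_-$ and the second contains $y_+$. Hence they have a common point $k'$. For this $k'$, both summands on the right of \eqref{eq:split} are nonnegative on $A$ and nonpositive on $I\setminus A$. Their positive parts therefore add up exactly, and \eqref{eq:rec} follows.

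In the remaining cases, take $k'=y(u')$ and use \eqref{eq:signs}. If $A=\emptyset$, the expression in braces in \eqref{eq:rec} exceeds $C_i(k)$ by $\E[D_{i+1}(V_{i+1}-y(u'))^+]$. This tends to $0$ as $u'\uparrow\sup I$, by dominated convergence. If $A=I$, the excess is $\E[D_{i+1}(y(u')-V_{i+1})^+]$, which tends to $0$ as $u'\downarrow\inf I$. This proves \eqref{eq:rec}.

Since $C_n(k)=\mu_n((f_n(\cdot,0)-k)^+)$, iterating \eqref{eq:rec} gives
\[
\overline S=\inf_{k_1\in J}\{d_1k_1+C_1(k_1)\}=\inf_{k_1\in J}d_1\E[V_1\vee k_1]=d_1\E[V_1]=S(\Q).
\]
In view of Lemma~\ref{lem:path}, the model is a maximizer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stop}(c)]
Put $m_{n+1}^-=m_{n+1}^+=0$. Let $m_i^-$ be the $\mu_i$-essential infimum of $f_i(\cdot,m^-_{i+1})$, and $m_i^+$ the essential supremum of $f_i(\cdot,m^+_{i+1})$. Given $k\in\K_J$, project $k_i$ onto $[m_i^-,m_i^+]\subseteq J$, successively for $i=n,\dots,1$. We show that this worsens neither objective in \eqref{eq:S}.

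In either objective, $k_i$ enters the $i$-th integral term and the term preceding it, which is $d_1k_1$ if $i=1$. Counted with its sign, the preceding term is nondecreasing and $d_i$-Lipschitz in $k_i$, since $\mu_{i-1}(\gamma_{i-1})=d_i$. Assume that $k_{i+1}\in[m_{i+1}^-,m_{i+1}^+]$. Counted with its sign, the $i$-th term of the first objective is then constant for $k_i\le m_i^-$ and has slope $-d_i$ for $k_i\ge m_i^+$. The $i$-th term of the second objective has slope $-d_i$ for $k_i\le m_i^-$ and is constant for $k_i\ge m_i^+$. So the projection does not decrease the first objective and does not increase the second. Both problems thus reduce to optimizing a continuous function over a compact box.
\end{proof}

\subsection{Proofs of the results in the introduction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Theorem~\ref{thm:stop} to $X_i=\eps P_i$, with the marginals reflected if $\eps=-1$, and with
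\[
\X=\eps\,(0,\infty),\qquad J=\eps\,[0,\infty),\qquad\gamma_i(x)=|x|,\qquad z_i(x)=c_ix .
\]
Set $\ell_i=\eps K_i$ for $i\in\Ex$ and $\ell_i=-\infty$ otherwise. For $k\ge0$ we have $g_i(x,\eps k)=(c_i+k)x$, so (M) holds.

Put $\Sigma=\eps\sum_{j=1}^nc_jD_{j+1}$. Its expectation is the same in all calibrated models. For $t\in\Ex\cup\{n+1\}$ and $k\in\K$,
\[
G_t=H_t+\Sigma,\qquad r_i^{\eps k}(X_i)=(b_i^k-a_i^k)(P_i),\qquad\sum_{i=1}^nD_i\,a_i^k(P_i)=\eps d_1k_1-\Sigma,
\]
while $G_t=-\infty$ for the remaining $t$. Since $a+(b-a)^+=a\vee b$ and $a-(b-a)^-=a\wedge b$, Lemma~\ref{lem:path} applied to $\eps k$ is exactly \eqref{eq:hedges}. The same identities show that $S(\Q)$, $\underline S$ and $\overline S$ exceed $\V(\Q)$, $\underline\V$ and $\overline\V$, respectively, by $\E[\Sigma]$.

The model \eqref{eq:como} is calibrated, by the first paragraph of the proof of Theorem~\ref{thm:stop}(b). In this model the $X_i$ are nondecreasing functions of $\eps U_1$, so it is comonotone for either sign. Assertions (ii) and (iii) now follow from Theorem~\ref{thm:stop}.

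For (i), choose between the two extremal models by a coin with bias $\lambda\in[0,1]$ whose outcome is revealed at $T_1$. The resulting model is calibrated, and the price in it is $\lambda\underline\V+(1-\lambda)\overline\V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nested}]
\emph{Necessity.} Among all couplings of two measures on $\R$, the quantile coupling minimizes the integral of $(y-x)^+$. This is seen by writing $(y-x)^+=\int\mathbf 1_{\{x\le s<y\}}\,ds$. The left side of \eqref{eq:nested} is therefore at most $\E[D_i(p(T_i,T_j)-Kp(T_i,T_{t_1}))^+]$. For $k_1=K$ and $k_r=1$, telescoping $D_j-KD_{t_1}$ gives
\[
D_i\big(p(T_i,T_j)-Kp(T_i,T_{t_1})\big)=\sum_{a=1}^{r-1}\E\Big[D_{t_a}\big(k_{a+1}\,p(T_{t_a},T_{t_{a+1}})-k_a\big)\,\Big|\,\F_i\Big].
\]
Taking positive parts and expectations yields \eqref{eq:nested}.

\emph{Sufficiency.} A \emph{block} for $(i,j)\in\A$ is a model on the dates $i,\dots,j$, started with $D_i=d_i$, that matches all smiles indexed by members of $\A$ contained in $[i,j]$. We require its filtration to be generated by coordinates $\xi_i,\dots,\xi_{j-1}$ with values in standard Borel spaces. The maximal members of $\A$ partition $[1,n+1]$, and concatenating independent blocks for them gives the desired model. It thus suffices to construct blocks, which we do by induction on $j-i$. For $j=i+1$, take $\xi_i=P_i\sim\mu_{ij}/d_i$.

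Let $j>i+1$, and write $\nu_a=\mu_{t_at_{a+1}}$ for $0\le a<r$. We first choose the bond prices $R_a$ for the periods $[T_{t_a},T_{t_{a+1}}]$. Let $\zeta_0$ be uniform on $(0,d_i)$, and put
\[
R_0=q_{it_1}(\zeta_0),\qquad F=q_{ij}(\zeta_0)/R_0 .
\]
Let $\eta$ be the law of $F$ under $d_iR_0\Q$. The left side of \eqref{eq:nested} equals $\int(y-K)^+\eta(dy)$.

Next, consider the comonotone model \eqref{eq:como} for the consecutive smiles $\nu_1,\dots,\nu_{r-1}$. Its one-period bond prices are functions $x_1,\dots,x_{r-1}$ of a variable in $(0,d_{t_1})$. Let $\bar\eta$ be the image of Lebesgue measure under $v=x_1\cdots x_{r-1}$. Apply Theorem~\ref{thm:main}(ii) and \eqref{eq:euro} to the European call on the longest zero coupon bond of this model. They show that the right side of \eqref{eq:nested} equals $\int(y-K)^+\bar\eta(dy)$.

Both $\eta$ and $\bar\eta$ have mass $d_{t_1}$ and first moment $d_j$. Hence \eqref{eq:nested} implies $\pi_\eta\le\pi_{\bar\eta}$, and there is a kernel $M$ satisfying \eqref{eq:strassen} for $\eta$ and $v$, with equality. Given $\zeta_0$, draw $\zeta_1$ from $M(F,\cdot)$, and set $R_a=x_a(\zeta_1)$ for $a\ge1$. The law of $\zeta_1$ under $d_iR_0\Q$ is Lebesgue measure. Consequently, for $0\le a<r$ and Borel $h\ge0$,
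\begin{equation}\label{eq:coarse}
\E\big[d_iR_0\cdots R_{a-1}\,h(R_a)\big]=\nu_a(h),\qquad R_0\,\E[R_1\cdots R_{r-1}\mid\zeta_0]=q_{ij}(\zeta_0).
\end{equation}

It remains to fill in the shorter periods. By induction there is a block for $(t_a,t_{a+1})$, with law $\Q^a$. In this block, $p(T_{t_a},T_{t_{a+1}})$ is a function of the first coordinate. Let $\Q^a_x$ be the conditional law of the block given that this price equals $x$. Since we condition on information available at the first date, the bond prices within the block are the same functions of the coordinates under $\Q_x^a$ as under $\Q^a$, for $\nu_a$-a.e.\ $x$. By \eqref{eq:coarse}, the law of $R_a$ is equivalent to $\nu_a$.

Given $(\zeta_0,\zeta_1)$, draw the $r$ blocks independently, with laws $\Q^a_{R_a}$. Reveal $\zeta_0$ at date $i$, $\zeta_1$ at date $t_1$, and the coordinates of each block at their own dates. Bond prices within each block are then unchanged. In particular, the product of the one-period prices in block $a$ has conditional mean $R_a$, so that
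\[
\E[D_{t_a}\mid\zeta_0,\zeta_1]=d_iR_0\cdots R_{a-1}.
\]
By conditional independence and the first identity in \eqref{eq:coarse}, block $a$ has law
\[
\int\Q^a_x\,\nu_a(dx)=d_{t_a}\Q^a
\]
under $D_{t_a}\Q$. All smiles inside the blocks are therefore matched.

Finally, $\zeta_1$ is independent of block $0$ given $\zeta_0$. The second identity in \eqref{eq:coarse} thus gives
\[
p(T_i,T_j)=R_0\,\E[R_1\cdots R_{r-1}\mid\zeta_0]=q_{ij}(\zeta_0).
\]
So $\mu_{ij}$ is matched as well, and we have constructed a block for $(i,j)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABP21} B.~Acciaio, M.~Beiglb\"ock and G.~Pammer. Weak transport for non-convex costs and model-independence in a fixed-income market. \emph{Math. Finance} 31, 2021. arXiv:2011.04274.

\bibitem{ACJ19} A.~Alfonsi, J.~Corbetta and B.~Jourdain. Sampling of one-dimensional probability measures in the convex order and computation of robust option price bounds. \emph{Int. J. Theor. Appl. Finance} 22, 2019.

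\bibitem{BBP20} J.~Backhoff-Veraguas, M.~Beiglb\"ock and G.~Pammer. Weak monotone rearrangement on the line. \emph{Electron. Commun. Probab.} 25, 2020.

\bibitem{BE04} P.~Bank and N.~El Karoui. A stochastic representation theorem with applications to optimization and obstacle problems. \emph{Ann. Probab.} 32, 2004.

\bibitem{BBBB72} R.~E. Barlow, D.~J. Bartholomew, J.~M. Bremner and H.~D. Brunk. \emph{Statistical Inference under Order Restrictions}. Wiley, 1972.

\bibitem{BHP13} M.~Beiglb\"ock, P.~Henry-Labord\`ere and F.~Penkner. Model-independent bounds for option prices: a mass transport approach. \emph{Finance Stoch.} 17, 2013.

\bibitem{BL78} D.~T. Breeden and R.~H. Litzenberger. Prices of state-contingent claims implicit in option prices. \emph{J. Business} 51, 1978.

\bibitem{CDDV08} X.~Chen, G.~Deelstra, J.~Dhaene and M.~Vanmaele. Static super-replicating strategies for a class of exotic options. \emph{Insurance Math. Econom.} 42, 2008.

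\bibitem{GHT14} A.~Galichon, P.~Henry-Labord\`ere and N.~Touzi. A stochastic control approach to no-arbitrage bounds given marginals, with an application to lookback options. \emph{Ann. Appl. Probab.} 24, 2014.

\bibitem{GRST17} N.~Gozlan, C.~Roberto, P.-M. Samson and P.~Tetali. Kantorovich duality for general transport costs and applications. \emph{J. Funct. Anal.} 273, 2017.

\bibitem{Ho98} D.~Hobson. Robust hedging of the lookback option. \emph{Finance Stoch.} 2, 1998.

\bibitem{HLW05} D.~Hobson, P.~Laurence and T.-H. Wang. Static-arbitrage upper bounds for the prices of basket options. \emph{Quant. Finance} 5, 2005.

\bibitem{HN17} D.~Hobson and A.~Neuberger. Model uncertainty and the pricing of American options. \emph{Finance Stoch.} 21, 2017.

\bibitem{HoNo19} D.~Hobson and D.~Norgilas. Robust bounds for the American put. \emph{Finance Stoch.} 23, 2019.

\bibitem{Ja89} F.~Jamshidian. An exact bond option formula. \emph{J. Finance} 44, 1989.

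\bibitem{Ja97} F.~Jamshidian. LIBOR and swap market models and measures. \emph{Finance Stoch.} 1, 1997.

\bibitem{JN09} S.~Johnson and B.~Nonas. Arbitrage-free construction of the swaption cube. \emph{Wilmott Journal} 1, 2009.

\bibitem{Ka26} S.~Karbach. Sharp upper bounds for Bermudan puts from European option smiles. arXiv:2612.26498, 2026.

\bibitem{Mc17} P.~McCloud. Quantum bounds for option prices. arXiv:1712.01385, 2017.

\bibitem{MN79} I.~Meilijson and A.~N\'adas. Convex majorization with an application to the length of critical paths. \emph{J. Appl. Probab.} 16, 1979.

\bibitem{Mi26} T.~Misirpashayev. Constructive model-free lower bound for Bermudan options. arXiv:2611.38922, 2026.

\bibitem{Ro17} T.~Roos. Bounding Bermudans. \emph{Risk}, 2017.

\bibitem{SS07} M.~Shaked and J.~G. Shanthikumar. \emph{Stochastic Orders}. Springer, 2007.

\bibitem{St65} V.~Strassen. The existence of probability measures with given marginals. \emph{Ann. Math. Statist.} 36, 1965.

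\bibitem{Te20} M.~R. Tehranchi. A Black--Scholes inequality: applications and generalisations. \emph{Finance Stoch.} 24, 2020. arXiv:1701.03897.

\end{thebibliography}

\end{document}
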